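\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{axiom}[theorem]{Axiom}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\CIC}{\mathsf{CIC}}
\newcommand{\CTQ}{\mathsf{CT_Q}}
\newcommand{\WCTQ}{\mathsf{WCT_Q}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\AUC}{\mathsf{AUC}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\divs}[1]{\num{\,\cdot\,}\mid #1}

\title{A Short Proof of Tennenbaum's Theorem\\ in Constructive Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

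\begin{document}
\maketitle

\begin{abstract}
\noindent
By Tennenbaum's theorem, no non-standard model of arithmetic is computable. Hermes and Kirst proved a constructive form of it from Church's thesis: if a model of Heyting arithmetic has a non-standard element, then, up to double negation, it has an element whose standard divisors are undecidable.

We give a short proof of this statement from the same assumptions. It uses one product of natural numbers, one diagonalization and one instance of induction in the model. It needs no coding lemma, no Rosser formulas and no facts about $\Sigma_1$- or $\Delta_1$-formulas. The other versions of the theorem proved by Hermes and Kirst follow as corollaries. Combined with the textbook arithmetization of syntax, the argument also removes the double negation, which they had left as an open question.
\end{abstract}

\section{Introduction}

The first-order axioms of Peano arithmetic ($\PA$) do not determine the natural numbers. Classically, they have many countable models with elements above all numerals. Tennenbaum~\cite{Ten59} discovered that one cannot calculate in any of them:
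\begin{quote}
\textbf{Tennenbaum's Theorem:} Every computable model of $\PA$ is isomorphic to $\N$.
\end{quote}
Hermes and Kirst~\cite{HK24} study this result for models $\M$ of Heyting arithmetic ($\HA$). They work in constructive type theory with a form $\CTQ$ of Church's thesis, so that all functions count as computable. Their sharpest version needs no further axiom, and neither enumerability of $\M$ nor decidability of its equality. It reads
\begin{equation}\label{eq:main}
  \M>\N \;\to\; \neg\neg\,\exists d:\M.\ \neg\,\Dec(\divs d), \tag{$*$}
\end{equation}
where $\M>\N$ says that $\M$ has a non-standard element, and $\divs d$ is the predicate on $\N$ of being a divisor of $d$.

The usual route to such a statement has two stages. One first produces an undecidable predicate that is \emph{definable} in $\M$, by showing that the formulas for two inseparable sets stay disjoint beyond the standard numbers. One then shows that definable predicates are \emph{coded} by elements. In~\cite[\S7.2]{HK24} both stages use overspill, and standardness is assumed to be stable under double negation. The proof of \eqref{eq:main} in~\cite[\S7.3]{HK24}, which follows Makholm, avoids this assumption by moving both stages into $\HA$. It relies on Rosser's trick and on an $\HA$-derivation of the coding lemma, the latter being taken as a hypothesis.

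We show that neither stage is needed. In $\N$ we write down a list of demands of the forms ``$m$ divides $d$'' and ``$m$ does not divide $d$''. Any finite part of the list is met by a product, while no $d$ with decidable divisors meets all of it. If every element of $\M$ had decidable divisors, the formula ``the first $x$ demands can be met'' would thus hold of the standard elements and fail of the non-standard ones. Induction on its double negation rules this out.

Inseparability, prime divisors and the overspill argument are all classical ideas, and Section~\ref{sec:related} gives their sources. Our contributions are the following:
\begin{itemize}
\item We prove \eqref{eq:main} with a single induction axiom, without developing any number theory or syntax inside the model (Theorem~\ref{thm:main}).
\item We derive the remaining versions in~\cite{HK24} from this one statement (Corollary~\ref{cor:standard}).
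\item We show that \eqref{eq:main} holds without the double negation (Theorem~\ref{thm:strong}), answering a question from~\cite[\S8.1]{HK24}. Only this addition uses arithmetization.
\end{itemize}
Sections~\ref{sec:prelim} to~\ref{sec:ct} fix the setting. We take the definitions from~\cite{HK24}, but use none of the results proved there. The new proof is in Section~\ref{sec:proof}, and Section~\ref{sec:discussion} compares it with earlier ones.

\section{Preliminaries}\label{sec:prelim}

\subsection{Constructive Type Theory}

Our meta-theory is the calculus of inductive constructions ($\CIC$), with $\exists$ and $\lor$ taken in the universe $\mathbb P$ of propositions. A predicate $p:X\to\mathbb P$ is \emph{definite} if $p\,x\lor\neg p\,x$ for all $x$. It is \emph{decidable}, written $\Dec\,p$, if there exists $h:X\to\mathbb B$ with $p\,x\leftrightarrow h\,x=\mathsf{tt}$ for all $x$. A type is \emph{discrete} if its equality is decidable. An inhabited type is \emph{enumerable} if there exists a surjection from $\N$ onto it.

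Markov's principle and unique choice are used only in Corollary~\ref{cor:standard}:
\begin{align*}
\MP &:= \forall u:\N\to\N.\ \neg\neg(\exists n.\,u\,n=0)\to\exists n.\,u\,n=0,\\
\AUC &:= \forall X\,Y\,(R:X\to Y\to\mathbb P).\ (\forall x\,\exists! y.\,R\,x\,y)\to\exists u.\,\forall x.\,R\,x\,(u\,x).
\end{align*}
We write $\pi_i$ for the $i$-th prime and $\langle i,j\rangle$ for Cantor's bijection $\N^2\to\N$.

\subsection{First-Order Arithmetic}

Formulas are built over the signature $0,S,+,\cdot,=$, and $\vdash$ is intuitionistic derivability. Robinson arithmetic $\Q$ consists of the equality axioms and the universal closures of
\begin{gather*}
Sx\neq0,\qquad Sx=Sy\to x=y,\qquad x=0\lor\exists y.\,x=Sy,\\
0+y=y,\qquad Sx+y=S(x+y),\qquad 0\cdot y=0,\qquad Sx\cdot y=y+x\cdot y.
\end{gather*}
Adding the induction scheme gives $\HA$ and makes the third axiom redundant. We abbreviate
\[
x<y\;:=\;\exists z.\,S(x+z)=y,\qquad\qquad x\mid y\;:=\;\exists z.\,x\cdot z=y,
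\]
and write $\num n$ for the numeral $S\cdots S0$ of $n$.

A model is a type with interpretations of the function symbols. Equality, connectives and quantifiers are interpreted by those of $\mathbb P$. Derivability is sound for this semantics, so the model $\N$ shows that $\Q$ is consistent.

Formulas and derivations are finite trees, so they can be enumerated, and equality of formulas is decidable (cf.~\cite{FKS19}). We fix a list $\Phi_0,\Phi_1,\dots$ of all formulas and a list $T_0,T_1,\dots$ of exactly the formulas derivable in $\Q$. By $\Phi_i(s,t)$ we mean $\Phi_i$ with $s,t$ substituted for the first two variables.

\section{Standard and Non-standard Elements}

Let $\M$ be a model of $\HA$. For $a:\M$ we often shorten $\M\vDash\varphi(a)$ to $\varphi(a)$, and we identify $\num n$ with its value in $\M$. By the axioms of $\Q$ and induction in $\N$, the map $n\mapsto\num n$ is an injective homomorphism.

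\begin{definition}
An element $a:\M$ is \emph{standard} if $\exists n.\,\num n=a$, and \emph{non-standard} if $\neg\exists n.\,\num n=a$. We write $\M>\N$ if there exists a non-standard element. For $d:\M$ we let $\divs d$ be the predicate $\lambda n:\N.\ \M\vDash\num n\mid d$.
\end{definition}

If all elements are standard, then $n\mapsto\num n$ is a bijective homomorphism, so $\M\cong\N$. We need three elementary facts about numerals.

\begin{lemma}\label{lem:numerals}
Let $a:\M$ and $m,n:\N$.
\begin{enumerate}
\item If $a<\num n$, then $a=\num k$ for some $k<n$.
\item If $a$ is non-standard, then $\num n<a$.
\item $\num m\mid\num n$ holds in $\M$ if and only if $m\mid n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on $n$, for all $a$. Let $S(a+z)=\num n$. Then $n=l+1$ for some $l$, and $a+z=\num l$. If $a=0$ we are done. If $a=Sb$, then $b<\num l$ and the induction hypothesis applies to $b$.

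(2) Use induction on $n$, for all $a$. We have $a=Sb$ with $b$ non-standard. Now $S(0+b)=a$ gives the base case, and $S(\num n+z)=b$ implies $S(S\num n+z)=a$.

(3) Homomorphisms preserve divisibility. Conversely, let $\num m\cdot z=\num n$. If $m=0$, then $n=0$. If $m=l+1$, then $z+\num l\cdot z=\num n$, so $z<\num{n+1}$. By (1), $z=\num k$ for some $k$, and hence $mk=n$.
\end{proof}

\section{Church's Thesis}\label{sec:ct}

As in~\cite{HK24}, the following axiom is assumed throughout. Kirst and Peters~\cite{KP23} derive it from Church's thesis for $\mu$-recursive functions.

\begin{axiom}[$\CTQ$]
Each $h:\N\to\N$ is represented by some $\Sigma_1$-formula $\varphi_h(x,y)$, in the sense that $\Q\vdash\forall y.\ \varphi_h(\num n,y)\leftrightarrow\num{h\,n}=y$ for all $n:\N$.
\end{axiom}

We never use that $\varphi_h$ is $\Sigma_1$. Soundness gives, for all $n:\N$ and $y:\M$,
\begin{equation}\label{eq:sem}
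\M\vDash\varphi_h(\num n,y)\iff y=\num{h\,n}.
\end{equation}
Instantiating $y$ with $0$ in the axiom gives
\begin{equation}\label{eq:syn}
h\,n=0\ \to\ \Q\vdash\varphi_h(\num n,0),
\qquad\qquad
h\,n=1\ \to\ \Q\vdash\neg\varphi_h(\num n,0).
\end{equation}

\section{Tennenbaum's Theorem}

\subsection{Via a Single Induction}\label{sec:proof}

We first set up the list of demands. Put $\delta_i:=\Phi_i(\num{\pi_i},0)$ and define $f,g:\N\to\N$ by
\[
f\langle i,j\rangle:=\begin{cases}\pi_i&\text{if }T_j=\delta_i,\\ 1&\text{otherwise,}\end{cases}
\qquad\qquad
g\langle i,j\rangle:=\begin{cases}\pi_i&\text{if }T_j=\neg\delta_i,\\ 0&\text{otherwise.}\end{cases}
\]
The $t$-th demand on $d$ is that $f\,t$ divides $d$ and $g\,t$ does not. The next lemma concerns only $\N$.

\begin{lemma}\label{lem:demands}\leavevmode
\begin{enumerate}
\item For every $n$, no value of $g$ divides $c_n:=\prod_{t<n}f\,t$.
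\item If $D:\N\to\mathbb P$ holds of every value of $f$ and of no value of $g$, then $\neg\,\Dec\,D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The number $c_n$ is positive, and each of its prime factors $\pi_i$ has $\Q\vdash\delta_i$. A value of $g$ is either $0$ or a prime $\pi_i$ with $\Q\vdash\neg\delta_i$. The claim follows since $\Q$ is consistent.

(2) Suppose $D$ is decidable. Let $h\,n$ be $1$ if $D\,n$ and $0$ otherwise, and take $i$ with $\Phi_i=\varphi_h$. We apply~\eqref{eq:syn}. If $h\,\pi_i=0$, then $\Q\vdash\delta_i$, so $\pi_i$ is a value of $f$ and $h\,\pi_i=1$. If $h\,\pi_i=1$, then $\Q\vdash\neg\delta_i$, so $\pi_i$ is a value of $g$ and $h\,\pi_i=0$. Both cases are absurd.
\end{proof}

\begin{theorem}\label{thm:main}
If $\M>\N$, then $\neg\neg\,\exists d:\M.\ \neg\,\Dec(\divs d)$.
\end{theorem}

\begin{proof}
Assume $\neg\exists d.\,\neg\,\Dec(\divs d)$ and consider the unary formula
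\[
\theta(x)\;:=\;\exists d\;\forall t<x\;\forall y.\ \big(\varphi_f(t,y)\to y\mid d\big)\land\big(\varphi_g(t,y)\to\neg\,(y\mid d)\big).
\]

(a) \emph{$\theta(\num n)$ holds for every $n:\N$.} Take $d:=\num{c_n}$. By Lemma~\ref{lem:numerals}(1) and~\eqref{eq:sem}, we must show for each $k<n$ that $\num{f\,k}$ divides $\num{c_n}$ and $\num{g\,k}$ does not. By Lemma~\ref{lem:numerals}(3) this may be checked in $\N$, where it holds by the definition of $c_n$ and Lemma~\ref{lem:demands}(1).

(b) \emph{$\neg\theta(a)$ holds for every non-standard $a$.} Suppose $d$ witnesses $\theta(a)$. All numerals lie below $a$ by Lemma~\ref{lem:numerals}(2). So by~\eqref{eq:sem}, the predicate $\divs d$ holds of every value of $f$ and of no value of $g$. It is undecidable by Lemma~\ref{lem:demands}(2), against our assumption.

(c) \emph{$\neg\neg\theta(a)$ holds for every $a:\M$.} We use induction in $\M$. The base case follows from (a). For the step, assume $\neg\neg\theta(a)$ and $\neg\theta(Sa)$. If $a$ were standard, (a) would give $\theta(Sa)$. Hence $a$ is non-standard, and (b) gives $\neg\theta(a)$, a contradiction.

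Since $\M$ has a non-standard element, (b) and (c) contradict each other.
\end{proof}

Step (c) makes no case distinction on whether $a$ is standard. It only refutes that $a$ is standard, which is exactly the premise of (b). This is why no stability assumption appears.

\subsection{Standardness of Computable Models}

To apply the theorem we have to decide divisibility, which is done as usual by division with remainder. Here we use the elementary laws provable in $\HA$ (see~\cite[Ch.~3]{TvD88}): the laws of commutative semirings, cancellation for $+$, definiteness of equality, and comparability in the form $\exists z.\ x=y+z\lor y=x+z$.

\begin{lemma}\label{lem:division}
Let $d:\M$ and let $n:\N$ be positive. There exist $q:\M$ and a natural number $r<n$ with $d=\num r+\num n\cdot q$. For any such $q$ and $r$ we have $\num n\mid d\leftrightarrow r=0$.
\end{lemma}

\begin{proof}
The formula $\exists q.\,\bigvee_{r<n}d=\num r+\num n\cdot q$ is proved by induction on $d$ in $\M$. Start with $(q,r)=(0,0)$. In the step, pass to $(q,r+1)$ if $r+1<n$, and to $(Sq,0)$ otherwise.

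If $r=0$, then $\num n\mid d$. Conversely, let $\num r+\num n\cdot q=\num n\cdot k$. Comparing $q$ with $k$ and cancelling, we obtain $z$ with $\num r+\num n\cdot z=0$ or $\num r=\num n\cdot z$. The first equation forces $r=0$. The second gives $n\mid r$ by Lemma~\ref{lem:numerals}(3), so again $r=0$.
\end{proof}

\begin{corollary}\label{cor:standard}
Assume $\MP$. Then $\M\cong\N$ in each of the following cases:
\begin{enumerate}
\item \textup{(Tennenbaum)} $\M$ is enumerable and discrete.
\item \textup{(McCarty)} $\AUC$ holds.
\end{enumerate}
\end{corollary}

\begin{proof}
We first show that in both cases $\M$ is discrete and $\divs d$ is decidable for all $d$. Note that $\num 0\mid d$ is equivalent to $d=0$.

In case (1), let $s:\N\to\M$ be surjective. For $n>0$, the condition $\bigvee_{r<n}d=\num r+\num n\cdot s\,j$ on $j:\N$ is decidable, and it has a solution by Lemma~\ref{lem:division}. Linear search, which in this situation is definable in $\CIC$, computes a solution and the corresponding $r$. Testing $r=0$ decides $\num n\mid d$.

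In case (2), every definite predicate $p$ is decidable, by $\AUC$ applied to the relation $p\,x\leftrightarrow b=\mathsf{tt}$ between $x$ and $b:\mathbb B$. Equality on $\M$ is definite, and so is $\divs d$ by Lemma~\ref{lem:division}.

Theorem~\ref{thm:main} now refutes $\M>\N$, so $\neg\neg\exists n.\,\num n=a$ holds for every $a:\M$. As $\M$ is discrete, $\MP$ removes the double negation.
\end{proof}

\subsection{Removing the Double Negation}

The double negation in Theorem~\ref{thm:main} arises because $\theta$ need not be definite. We can avoid it by describing $f$ and $g$ with bounded formulas. A formula is \emph{bounded} if it is built from equations and $\bot$ by connectives and by quantifiers $\forall v<s$ and $\exists v<s$, where $v$ does not occur in the term $s$. We cite three textbook results, all of which have constructive proofs.

\begin{fact}\label{fact:textbook}\leavevmode
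\begin{enumerate}
\item $\HA\vdash\gamma\lor\neg\gamma$ for every bounded formula $\gamma$ \textup{\cite[Ch.~3]{TvD88}}.
\item Under a standard G\"odel numbering, the properties of being a formula and of being a derivation from $\Q$ are primitive recursive. So are negation, substitution of numerals, and taking the conclusion of a derivation \textup{\cite[Ch.~15]{BBJ02}}.
\item For every primitive recursive $u:\N\to\N$ there is a bounded formula $\gamma(w,t,y)$ such that $u\,t=y\leftrightarrow\exists w.\ \N\vDash\gamma(w,t,y)$ for all $t,y:\N$ \textup{\cite[Ch.~16]{BBJ02}}.
\end{enumerate}
\end{fact}

A bounded formula holds of given natural numbers in $\N$ if and only if it holds of their numerals in $\M$. This follows by induction on the formula, using the embedding $n\mapsto\num n$ and, for the quantifiers, Lemma~\ref{lem:numerals}(1). We may also treat $y\mid d$ as bounded, since it is equivalent to $\exists z<Sd.\ y\cdot z=d$. Indeed, for $y=0$ any witness can be replaced by $0$, and for $y=Sv$ a witness satisfies $z+v\cdot z=d$.

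\begin{theorem}\label{thm:strong}
If $\M>\N$, then $\exists d:\M.\ \neg\,\Dec(\divs d)$.
\end{theorem}

\begin{proof}
Choose $\Phi_i$ to be the formula with number $i$, and $T_j$ to be the conclusion of the derivation from $\Q$ with number $j$. In both lists use $0=0$ at the remaining indices. Then $f$ and $g$ are primitive recursive by Fact~\ref{fact:textbook}(2). Let $\alpha$ and $\beta$ be the bounded formulas that Fact~\ref{fact:textbook}(3) provides for them, and put
\[
\eta(x,z)\;:=\;\exists d<z\;\forall w,t,y<x.\ \big(\alpha(w,t,y)\to y\mid d\big)\land\big(\beta(w,t,y)\to\neg\,(y\mid d)\big).
\]
Let $e$ be non-standard. For every $n:\N$, the element $\num{c_n}<e$ witnesses $\eta(\num n,e)$. To see this, note that elements below $\num n$ are numerals of numbers $w,t,y<n$. For these, $\alpha$ implies $y=f\,t$ and $\beta$ implies $y=g\,t$, so Lemmas~\ref{lem:numerals}(3) and~\ref{lem:demands}(1) apply as in step (a) above.

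Next, $\M$ satisfies
\[
\forall x\,\forall z.\ \eta(0,z)\to\Big(\eta(x,z)\lor\exists v.\ \eta(v,z)\land\neg\eta(Sv,z)\Big).
\]
This is an induction on $x$ with a trivial base case. In the step, the right disjunct carries over unchanged. If instead $\eta(x,z)$ holds, then by Fact~\ref{fact:textbook}(1) either $\eta(Sx,z)$ holds as well, or we can take $v:=x$.

Now put $x:=z:=e$. An element $v$ as in the right disjunct is non-standard, because $\eta(\num n,e)$ holds for all $n$. In either case we therefore have a non-standard $a$ with $\eta(a,e)$. Let $d$ be a witness for it.

Given $t:\N$, there is $w:\N$ with $\N\vDash\alpha(w,t,f\,t)$. Hence $\M\vDash\alpha(\num w,\num t,\num{f\,t})$, and as the three arguments lie below $a$, we get $\num{f\,t}\mid d$. The same reasoning with $\beta$ shows that $\num{g\,t}$ does not divide $d$. By Lemma~\ref{lem:demands}(2), $\divs d$ is undecidable.
\end{proof}

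\section{Discussion}\label{sec:discussion}

\subsection{General Remarks}

Four versions of the theorem are listed in~\cite[\S8.1]{HK24}. The one named after Makholm is Theorem~\ref{thm:main}, the one obtained from inseparability is a special case of it, and the other two form Corollary~\ref{cor:standard}. The table compares the three proofs that end in the conclusion of~\eqref{eq:main}. All of them use $\CTQ$, the primes in $\N$ and a diagonalization against $\Q$-provability, so only the further ingredients are shown.

\begin{center}
\begin{tabular}{l||c|c|c}
\hline
& \cite[\S7.2]{HK24} & \cite[\S7.3]{HK24} & Theorem~\ref{thm:main}\\
\hline
Stability of standardness & $\bullet$ & & \\
Weak representability of enumerable predicates & $\bullet$ & $\bullet$ & \\
$\Sigma_1$-compression, closure properties of $\Delta_1$ & $\bullet$ & $\bullet$ & \\
$\Delta_1$-absoluteness or $\Sigma_1$-completeness & $\bullet$ & $\bullet$ & \\
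Rosser's trick & & $\bullet$ & \\
Coding of definable predicates & $\bullet$ & $\bullet$ & \\
Theory of primes inside $\HA$ & & $\bullet$ & \\
Overspill arguments & two & & one\\
\hline
\end{tabular}
\end{center}

The saving comes from placing the quantifier $\exists d$ inside the induction formula. A single $d$ cannot both have and lack a given divisor, so disjointness needs no separate proof in $\M$. Moreover, $\theta$ is only ever verified at numerals, where an explicit product is a witness. The behavior of $\varphi_f$ and $\varphi_g$ at non-standard inputs is therefore irrelevant, and so is their logical complexity. The proof works in any model of $\Q$ that satisfies induction for $\neg\neg\theta$.

The side results of~\cite{HK24} on weaker assumptions and other codings are retained. We invoke $\CTQ$ only while deriving a contradiction, so it can be replaced by the principle $\WCTQ$, in which the existence of $\varphi_h$ is doubly negated. In Theorem~\ref{thm:main}, divisibility can also be replaced by any definable relation $y\in d$ that has an empty set and allows adjoining an element, as in~\cite[\S7.4]{HK24}. The witness in step (a) is then obtained by adjoining the $\num{f\,k}$ for $k<n$ to the empty set. This works because $f$ and $g$ have disjoint ranges.

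Finally, the proof can be read classically, with ``decidable'' meaning ``recursive''. The three functions $f,g,h$ are then recursive, and their representability in $\Q$~\cite{TMR53} takes the place of $\CTQ$. Corollary~\ref{cor:standard}(1) becomes the theorem quoted in the introduction.

\subsection{Related Work}\label{sec:related}

The closest work is that of Hermes and Kirst~\cite{HK24}. The framework and the statements of Theorem~\ref{thm:main} and Corollary~\ref{cor:standard} are theirs, and our passage from decidable divisors to standardness follows them. We know Makholm's argument through their account. Lemma~\ref{lem:demands}(2) is the familiar inseparability of the provable from the refutable diagonal sentences, which they also use. We have only moved it to the primes.

Separating inseparable sets by the prime divisors of a non-standard element is the classical proof idea; see Cohen~\cite[p.~48]{Coh66} and Kaye~\cite{Kay91,Kay11}. Applying overspill to the statement that finitely many conditions can be met is also a standard device, used for instance to realize types~\cite[Ch.~11]{Kay91}. Versions of the theorem for bounded induction are due to McAloon~\cite{McA82} and Wilmers~\cite{Wil85}. Read classically, our proof is a compact arrangement of these ideas, and we claim none of them as new. Our point is that this arrangement, with induction on $\neg\neg\theta$, gives the full constructive statement from bare representability of functions.

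The constructive categoricity of $\HA$ is due to McCarty~\cite{McC87,McC88}. Van den Berg and van Oosten~\cite{BO14} prove it in the effective topos for $\Sigma_1$-induction, and, like Theorem~\ref{thm:strong}, their argument uses that bounded formulas are definite. Pakhomov~\cite{Pak22} and Maia~\cite{Mai26} show that Tennenbaum's theorem depends on the choice of signature.

\subsection{Future Work}

The proofs given here have not been mechanized. Formalizing Section~\ref{sec:proof} would remove the coding hypothesis from the Coq development of~\cite{HK24}, without requiring any derivations about primes in $\HA$. Theorem~\ref{thm:strong} would take more work because of Fact~\ref{fact:textbook}, and we do not know a proof of it that avoids arithmetization.

\end{document}
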